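\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dl}{d\log}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Scal}{Scal}

\begin{document}

\title{Six lines in $\mathbb{P}^2$ and a wave equation\\
--- a direct proof of the $\lambda_{K3}$ formulas ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosono, Lian and Yau expressed the mirror maps of K3 surfaces branched along
six lines, and the square of the hypergeometric period, by genus two theta
functions. We derive their formulas directly from the Picard--Fuchs system.
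Ten algebraic multiples of the period satisfy a wave equation in the mirror
coordinates, as do the ten theta functions. An induction based on the triangle
inequality then shows that the two sets of series are equal. The proof uses no
monodromy, no Torelli theorem and no modular transformation law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For the Legendre family of elliptic curves, the period regular at $z=0$ is
$\omega_0(z)={}_2F_1(\frac12,\frac12;1;z)$, and the period map is inverted by
Jacobi's formulas
\begin{equation}\label{eq:Jacobi}
z=\frac{\vartheta_2(\tau)^4}{\vartheta_3(\tau)^4},\qquad
\omega_0(z)^2=\vartheta_3(\tau)^4 .
\end{equation}
Replacing four points on a line by six lines in a plane gives a four
dimensional family of K3 surfaces, whose periods solve the hypergeometric
system $E(3,6)$. Hosono, Lian, Takagi and Yau \cite{HLTY} constructed two
resolutions of its moduli space, related by a flip, which contain large complex
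structure limit points (LCSLs). Hosono, Lian and Yau \cite{HLY} found the
analogues of \eqref{eq:Jacobi} at these points, the \emph{K3 lambda functions}
$\lambda_k$ and $\lambda_k^+$. This paper gives a short proof of their
formulas.

The existing approach is global. Matsumoto, Sasaki and Yoshida \cite{MSY}
determined the monodromy group of the family. Building on this, Matsumoto
\cite{Ma} showed that the squares of ten theta functions are proportional to
the ten basic invariants of the six lines. Matsumoto and Terasoma \cite{MT}
identified the common factor as the square of a period by comparing automorphy
factors; their Thomae type formula is the closest predecessor of the formulas
below. It then remains to match the series solutions at an LCSL with marked
periods. In \cite{HLY} this is done by comparing expansions to finite order,
and a direct proof from the differential equations is anticipated in
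\cite[Sect.~5.2]{HLY}.

To state the result, consider the coefficients
\begin{align*}
c(n)&=\frac{\Gamma(\frac12)^{-3}\,\Gamma(n_1+\frac12)\Gamma(n_2+\frac12)
\Gamma(n_3+\frac12)}
{\prod_{j=1}^3\Gamma(n_4-n_j+1)\prod_{1\le j<k\le3}\Gamma(n_j+n_k-n_4+1)},\\
\tilde c(n)&=c(n_1+n_2-n_3-n_4,\;n_3,\;n_4,\;n_2).
\end{align*}
As in the Frobenius method of \cite{HKTY}, put
$\omega(z,\rho)=\sum_{n\in\Z_{\ge0}^4}c(n+\rho)z^{n+\rho}$ and
\[
\omega_0(z)=\omega(z,0),\qquad
t_k=\frac1{\pi i\,\omega_0}\frac{\partial\omega}{\partial\rho_k}
\Big|_{\rho=0},\qquad Q_k=e^{\pi it_k}\qquad(k=1,\dots,4).
\]
The inverse of $z\mapsto Q$ is the \emph{mirror map}. Using $\tilde c$ instead
of $c$, define $\omega_0(\tilde z)$, $\tilde t_k$ and a second mirror map in the
same way. The theta functions $\Theta_1,\dots,\Theta_{10}$ and
$\widetilde\Theta$ depend on four variables $\tau=(\tau_1,\dots,\tau_4)$. They
are defined in Appendix \ref{app:theta}, with the numbering of \cite{HLY}.

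\begin{thm}[\cite{HLY}]\label{thm:main}
Near the origin of each of the two coordinate systems, we have
\begin{equation}\label{eq:omega}
\omega_0^2=\frac{1}{2\Theta_8^2}\Big\{\Theta_7^2\Theta_8^2
-\Theta_{10}^2\Theta_5^2+\Theta_6^2\Theta_9^2-\widetilde\Theta\Big\},
\end{equation}
where $\tau$ and the mirror map are as follows.

\smallskip
\noindent$\bullet$ \underline{K3 lambda function $\lambda_k$}: With
$\tau=(t_1+t_3+t_4,\;t_2+t_3+t_4,\;t_3+t_4,\;t_3+1)$,
\begin{equation}\label{eq:lambda}
\begin{aligned}
z_1&=\frac{\Theta_3^2+\Theta_9^2-\omega_0^2}{\omega_0^2-\Theta_7^2},&
z_2&=\frac{\Theta_3^2+\Theta_9^2-\omega_0^2}{\omega_0^2-\Theta_9^2},\\
z_3&=\frac{(\omega_0^2-\Theta_7^2)(\omega_0^2-\Theta_9^2)}
{\omega_0^2(\Theta_4^2+\Theta_9^2-\omega_0^2)},\quad&
z_4&=\frac{\Theta_4^2+\Theta_9^2-\omega_0^2}{\Theta_3^2+\Theta_9^2-\omega_0^2}.
\end{aligned}
\end{equation}

\noindent$\bullet$ \underline{K3 lambda function $\lambda_k^+$}: With
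$\tau=(\tilde t_1+\tilde t_2+\tilde t_4,\;\tilde t_1+\tilde t_2+\tilde t_3,\;
\tilde t_2,\;\tilde t_1+1)$,
\begin{equation}\label{eq:lambdaplus}
\begin{aligned}
\tilde z_1&=\frac{\Theta_3^2+\Theta_9^2-\omega_0^2}{\omega_0^2-\Theta_6^2},\quad&
\tilde z_2&=\frac{\Theta_4^2+\Theta_9^2-\omega_0^2}{\omega_0^2-\Theta_6^2},\\
\tilde z_3&=\frac{\omega_0^2-\Theta_6^2}{\omega_0^2-\Theta_9^2},&
\tilde z_4&=\frac{(\omega_0^2-\Theta_6^2)^2(\omega_0^2-\Theta_9^2)}
{\omega_0^2(\Theta_3^2+\Theta_9^2-\omega_0^2)(\Theta_4^2+\Theta_9^2-\omega_0^2)}.
\end{aligned}
\end{equation}
\end{thm}

The proof starts from the fact that the Fourier exponents of each $\Theta_k$
lie on a light cone. Equivalently, $\Theta_k$ solves a wave equation. We show
that ten algebraic multiples of $\omega_0$ solve the same equation, by
realizing the parameter space as a submanifold of codimension two in a flat
space. We then show that the wave equation, five quadratic relations and a few
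initial terms determine all ten series.

Two ideas are borrowed. The conformal structure attached to a system such as
$E(3,6)$ is due to Sasaki and Yoshida \cite{SY}; see \cite{MS} for a recent
account for K3 surfaces. Determining a series from its support on a cone is
familiar from denominator identities and forms of singular weight \cite{Bo}. No
result of these papers is needed. The only external tools are Stirling's formula
and the local formulas for submanifolds and conformal changes of metric
\cite[Ch.~1]{Be}, which we state where they are used.

Section \ref{sec:local} introduces the ten series and computes their first
terms. Section \ref{sec:wave} proves the wave equation, and Section
\ref{sec:unique} proves the uniqueness statement. Theorem \ref{thm:main} is
deduced in Section \ref{sec:lambda}. The appendices contain the elementary
facts about theta series and one polynomial identity.

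\section{Local solutions of the Picard--Fuchs system}\label{sec:local}

\subsection{The system in symmetric coordinates}
Put
\[
u=z_1z_2z_3z_4,\qquad v=uz_4,\qquad x_j=u/z_j\quad(j=1,2,3),
\]
so that $uv=x_1x_2x_3$, and let $P_0=1-x_1-x_2-x_3-u-v$. Let
$\mathcal C\subset(\C^*)^6$ be the torus $a_1a_2a_3=b_1b_2b_3$. The functions
$z_j=-a_2/b_j$ and $z_4=a_3/a_2$ identify $\mathcal C/\C^*$ with $(\C^*)^4$,
and the slice $a_1=1$ is
\begin{equation}\label{eq:slice}
a=(1,-u,-v),\qquad b=(x_1,x_2,x_3).
\end{equation}
The commuting vector fields
$\theta_{jk}=a_j\partial_{a_j}+b_k\partial_{b_k}$ are tangent to $\mathcal C$
and descend to $\mathcal C/\C^*$. Define
\[
\mathcal D_{11}=\frac1{a_1}\theta_{12}\theta_{13}
-\frac1{b_1}\theta_{21}\theta_{31},
\]
and define $\mathcal D_{jk}$ from it by permuting the $a$'s and the $b$'s.
These are the nine Picard--Fuchs operators of \cite{HLTY}, written
symmetrically.

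\begin{lem}\label{lem:PF}
(1) For $n\in\Z^4$, we have $c(n+\rho)=O(|\rho|^2)$ unless $n\in\Z_{\ge0}^4$
and $n_4\le n_1+n_2+n_3$.

(2) The series $\omega_0$ and $\omega_0t_k$ converge near $z=0$. The functions
$\Omega=a_1^{-1/2}\omega_0$ and $\Omega t_1,\dots,\Omega t_4$ are annihilated
by all nine operators.
\end{lem}

\begin{proof}
The monomial $a_1^{-1/2}z^n$ is an eigenfunction of $\theta_{jk}$, with
eigenvalue
\[
\ell_{1k}=-n_k-\tfrac12,\qquad \ell_{2k}=n_1+n_2+n_3-n_4-n_k,\qquad
\ell_{3k}=n_4-n_k .
\]

(1) If $c(n+\rho)$ is not $O(|\rho|^2)$, at most one of the six integers
$\ell_{2k},\ell_{3k}$ is negative. Hence
$n_1=\ell_{22}+\ell_{33}=\ell_{23}+\ell_{32}$ is nonnegative, and likewise
$n_2$ and $n_3$. So are $n_4=n_k+\ell_{3k}$ and
$n_1+n_2+n_3-n_4=n_k+\ell_{2k}$, since we may choose $k$.

(2) This is the $\Gamma$-series argument of \cite{GKZ}. By (1) we may sum
formally over $n\in\Z^4$. For a monomial $\chi$ with eigenvalues $\ell_{jk}$,
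write $[\chi]=\chi/\prod_{j,k}\Gamma(1+\ell_{jk})$. By the reflection formula,
$a_1^{-1/2}\omega(z,\rho)$ is then $\sum[\chi]$ up to a factor depending only
on $\rho$. Here $\chi$ runs over the products of $a_1^{-1/2}z^\rho$ with all
Laurent monomials of degree zero on $\mathcal C$. Multiplication by $a_1$ raises
the first row of $(\ell_{jk})$ by one, and multiplication by $b_1$ raises the
first column. Thus, for any monomial $\chi$,
\[
a_1^{-1}\theta_{12}\theta_{13}[a_1\chi]
=b_1^{-1}\theta_{21}\theta_{31}[b_1\chi],
\]
and the terms cancel in pairs under $\mathcal D_{11}$. The other operators are
treated in the same way. Since $\sum\ell_{jk}$ does not depend on $n$,
Stirling's formula bounds the coefficients and their $\rho$-derivatives
exponentially in $|n|$.
\end{proof}

\subsection{Ten series in the mirror coordinates}
The term $n=0$ of $\omega(z,\rho)$ gives
\begin{equation}\label{eq:leading}
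z_j=4Q_j(1+\cdots)\ \ (j=1,2,3),\qquad z_4=Q_4(1+\cdots),\qquad
\omega_0=1+\cdots .
\end{equation}
By Lemma \ref{lem:PF}(1), the dots lie in the ideal $(Q_1,Q_2,Q_3)$. We put
\[
p=Q_1Q_2Q_3Q_4,\qquad \kappa_j=Q_j+Q_j^{-1},
\]
and write monomials as $p^dQ^m=p^dQ_1^{m_1}Q_2^{m_2}Q_3^{m_3}$. We denote by
$|m|$ the Euclidean norm on $\mathbb R^3$ and by $\e_j$ the unit vectors. The
symbol $O(p^d)$ stands for terms of degree at least $d$ in $p$.

\begin{defn}\label{def:ABC}
For $j=1,2,3$, set
\[
A_0=\omega_0\sqrt{P_0},\quad A_j=\omega_0\sqrt{1-x_j},\quad
B_j=\omega_0\sqrt{x_j+u},\quad C_j=\omega_0\sqrt{x_j+v}.
\]
The roots are chosen so that $A_0,A_j$ begin with $1$ and $B_j,C_j$ begin with
$4(p/Q_j)^{1/2}$.
\end{defn}

\begin{prop}\label{prop:abc}
These series have the following properties, where $\{j,k,l\}=\{1,2,3\}$.
\begin{enumerate}
\item[(a)] The exponents $(d,m)$ satisfy $d\ge0$. They lie in $\Z^4$ for
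$A_0,A_j$, and in $(\frac12,\frac12\e_j)+\Z^4$ for $B_j,C_j$.
\item[(b)] $B_j^2+C_j^2=A_k^2+A_l^2-A_j^2-A_0^2$, and $E:=B_j^2-C_j^2$ does not
depend on $j$.
\item[(c)] The coefficient of $p^2/(Q_1Q_2Q_3)$ in $E$ is $-64$, and
\begin{align*}
A_0&=1-4p(\kappa_1+\kappa_2+\kappa_3)+O(p^2),\\
A_j&=1+4p(\kappa_k+\kappa_l-\kappa_j)+O(p^2),\\
B_j&=4p^{1/2}(Q_j^{-1/2}+Q_j^{1/2})+O(p^{3/2}),\\
C_j&=4p^{1/2}(Q_j^{-1/2}-Q_j^{1/2})+O(p^{3/2}).
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
Property (a) follows from $x_j+u=x_j(1+z_j)$ and $x_j+v=x_j(1+z_jz_4)$, and
(b) from the definition. By \eqref{eq:leading},
$E=\omega_0^2(u-v)=64p(1-Q_4+\cdots)$ with the dots in $(Q_1,Q_2,Q_3)$. This
gives the coefficient $-64$.

Among the nonzero $n$ with $n_4=0$, only $n=(N\e_j,0)$ contribute to first
order in $\rho$, and for these
\[
c(n+\rho)=(-1)^N\frac{(\frac12)_N}{N\cdot N!}(\rho_j-\rho_4)+O(|\rho|^2).
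\]
So modulo $z_4$ we have $u/p=64$ and $\dl Q_j=(1+z_j)^{-1/2}\dl z_j$, that is,
$z_j=4Q_j/(1-Q_j)^2$. Up to $O(p^2)$, therefore,
\[
u=64p,\qquad v=0,\qquad x_j=16p(\kappa_j-2),\qquad
\omega_0=1+\tfrac14(x_1+x_2+x_3)+\tfrac18u .
\]
Substituting these in Definition \ref{def:ABC} gives the four expansions.
\end{proof}

\section{The wave equation from the Picard--Fuchs system}\label{sec:wave}

In this section a metric is a holomorphic nondegenerate symmetric bilinear
form. The local formulas of Riemannian geometry hold unchanged for such metrics.
A product of $1$-forms means the symmetric product
$\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$.

\subsection{A metric on the parameter space}
Write $y=(y_1,\dots,y_6)=(a,b)$ and $\epsilon=(1,1,1,-1,-1,-1)$, and put
\[
Y_0=\sum_\mu\epsilon_\mu y_\mu,\quad Y_{jk}=a_j-b_k,\quad
f(\xi)=\prod_j(\xi-a_j),\quad g(\xi)=\prod_k(\xi-b_k).
\]
On the slice \eqref{eq:slice}, $Y_0$ and $Y_{jk}$ are, up to sign, the ten
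radicands of Definition \ref{def:ABC}. Since $f(0)=g(0)$ on $\mathcal C$, we have
\begin{equation}\label{eq:s}
g(\xi)-f(\xi)=Y_0\,\xi(\xi-s)
\end{equation}
for a rational function $s$ of degree one. Evaluating at $a_j$ and $b_k$ gives
\begin{equation}\label{eq:shift}
a_j-s=\frac{Y_{j1}Y_{j2}Y_{j3}}{Y_0\,a_j},\qquad
b_k-s=\frac{Y_{1k}Y_{2k}Y_{3k}}{Y_0\,b_k}.
\end{equation}

\begin{defn}
Let $h=\sum_\mu\epsilon_\mu\,\dl y_\mu\otimes\dl(y_\mu-s)$.
\end{defn}

Because $f=g$ at $0$ and at $s$, both $\sum\epsilon_\mu\dl y_\mu$ and
$\sum\epsilon_\mu\dl(y_\mu-s)$ vanish. Hence $h$ descends to
$\mathcal C/\C^*$, and we may compute it on either of two slices.

\subsubsection*{The slice $a_1=1$}
By \eqref{eq:shift}, the six functions $y_\mu-s$ equal $1,v,u,x_1,x_2,x_3$ up
to factors which are holomorphic and nonzero at $z=0$. Thus $h$ has holomorphic
coefficients in the frame $\dl z_k$, and its value at $z=0$ is
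\begin{equation}\label{eq:h0}
2\,\dl u\,\dl v-\sum_{j=1}^3(\dl x_j)^2=(\dl u)^2-\sum_{j=1}^3(\dl z_j)^2 .
\end{equation}

\subsubsection*{The slice $s=1$}
Let $M\subset\mathcal C$ be given by $s=1$ and $Y_0\prod Y_{jk}\ne0$. We identify
$M$ with a dense open subset of $\mathcal C/\C^*$. On $M$, the form $h$ is induced
by the flat metric
\[
\langle\ ,\ \rangle=\sum_\mu\frac{\epsilon_\mu\,dy_\mu^2}{y_\mu(y_\mu-1)}
\]
of $(\C\setminus\{0,1\})^6$. In particular $h$ is symmetric. For a constant
$\xi$, the ambient gradient of $F_\xi=\log(f(\xi)/g(\xi))$ is
\[
N_\xi=\sum_\mu\frac{y_\mu(y_\mu-1)}{y_\mu-\xi}\,\partial_\mu .
\]
Since $M$ is locally defined by $F_0=F_1=0$, its normal vectors are
$N_0=\sum(y_\mu-1)\partial_\mu$ and $N_1=\sum y_\mu\partial_\mu$. Put
$r=\xi(\xi-1)$ and $w=f'g-fg'=Y_0(rg'-r'g)$. Then
\begin{equation}\label{eq:NN}
\langle N_0,N_\xi\rangle=(1-\xi)\frac{w(\xi)}{f(\xi)g(\xi)},\qquad
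\langle N_1,N_\xi\rangle=-\xi\frac{w(\xi)}{f(\xi)g(\xi)} .
\end{equation}
As $w(0)=Y_0g(0)$ and $w(1)=-Y_0g(1)$, we get
\begin{equation}\label{eq:norms}
\langle N_0,N_1\rangle=0,\qquad
\langle N_\nu,N_\nu\rangle=Y_0/g(\nu)\quad(\nu=0,1).
\end{equation}
So $h$ is nondegenerate on $M$. The second derivative with respect to the flat
coordinate $\int dy/\sqrt{y(y-1)}$ is
$y(y-1)\partial^2+(y-\frac12)\partial$. Applying it to $\log y$ and
$\log(y-1)$, we find for the ambient connection $\overline\nabla$
\begin{equation}\label{eq:dN}
\overline\nabla N_0=\operatorname{diag}\Big(\frac1{2y_\mu}\Big),\qquad
\overline\nabla N_1=-\operatorname{diag}\Big(\frac1{2(y_\mu-1)}\Big).
\end{equation}

\subsection{The mirror coordinates are flat}

\begin{prop}\label{prop:flat}
$A_0^{-2}h=(\dl p)^2-\sum_{j=1}^3(\dl Q_j)^2$.
\end{prop}

\begin{proof}
For a symmetric $2$-tensor $H$, put
\[
S_{11}(H)=a_1^{-1}H(\theta_{12},\theta_{13})
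-b_1^{-1}H(\theta_{21},\theta_{31}),
\]
and define $S_{jk}$ by symmetry. By the definition of $h$, the field
$\theta_{jk}$ is the gradient of $\log\frac{a_j-s}{b_k-s}$. Then
\eqref{eq:shift} gives
\[
h(\theta_{12},\theta_{13})
=\theta_{13}\log\frac{Y_{11}Y_{13}b_2}{Y_{22}Y_{32}a_1}=\frac{a_1}{Y_{11}},
\qquad
h(\theta_{21},\theta_{31})
=\theta_{31}\log\frac{Y_{22}Y_{23}b_1}{Y_{11}Y_{31}a_2}=\frac{b_1}{Y_{11}}.
\]
Hence $S_{jk}(h)=0$. The nine functionals are independent, because only
$S_{jk}$ is nonzero on $(\dl(a_j/b_k))^2$. Symmetric $2$-tensors on $M$ have
ten components, so \emph{any such tensor killed by all $S_{jk}$ is a multiple of
$h$}.

Next we express $\mathcal D_{11}$ by the Levi-Civita connection $\nabla$ of
$h$. Commuting gradient fields satisfy
$\nabla_\theta\theta'=\frac12\grad h(\theta,\theta')$. Thus
$\nabla_{\theta_{12}}\theta_{13}$ and $\nabla_{\theta_{21}}\theta_{31}$ both
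equal $-a_1b_1G/(2Y_{11}^2)$, where $G=\grad\log(a_1/b_1)$. For a function $t$
on $\mathcal C/\C^*$ we obtain
\[
S_{11}(\nabla dt)=\mathcal D_{11}t-\frac{Gt}{2Y_{11}} .
\]
Since $\theta_{jk}Y_0=Y_{jk}$, we also have $2S_{11}(dY_0\,dt)=Xt$ on
$\mathcal C$, where
\begin{align*}
X&=a_1^{-1}(Y_{12}\theta_{13}+Y_{13}\theta_{12})
-b_1^{-1}(Y_{21}\theta_{31}+Y_{31}\theta_{21})\\
&=\sum_\mu\Big(y_\mu-\frac{b_2b_3}{a_1}\Big)\partial_\mu
+\frac{Y_{12}Y_{13}}{a_1}\,\partial_{a_1}
+\frac{Y_{21}Y_{31}}{b_1}\,\partial_{b_1};
\end{align*}
the second line uses $b_2b_3/a_1=a_2a_3/b_1$. Along $M$, the sum over $\mu$ is
normal. By \eqref{eq:shift}, the remaining two terms are $Y_0/Y_{11}$ times the
ambient gradient of $\log(a_1/b_1)$. The projection $T\mathcal C\to TM$ along
the Euler field $N_1$ is orthogonal, so $Xt=(Y_0/Y_{11})Gt$. Therefore
\begin{equation}\label{eq:Hess}
S_{11}(\nabla dt+\dl Y_0\,dt)=\mathcal D_{11}t .
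\end{equation}

Now let $t=\sum\gamma_kt_k$ with $\gamma\in\C^4$. Lemma \ref{lem:PF} and the
Leibniz rule give $\mathcal D_{11}t+2S_{11}(\dl\Omega\,dt)=0$. Since
$A_0^2=Y_0\Omega^2$, equation \eqref{eq:Hess} and its permutations show that
$\nabla dt+2\,\dl A_0\,dt$ is a multiple of $h$. The Hessian of $t$ for the
metric $\hat h=A_0^{-2}h$ is
\[
\hat\nabla dt=\nabla dt+2\,\dl A_0\,dt-h(\grad\log A_0,\grad t)\,h ,
\]
so it is a multiple of $\hat h$. Consequently $\varphi=|dt|^2_{\hat h}$
satisfies $d\varphi\wedge dt=0$.

By \eqref{eq:leading} and \eqref{eq:h0}, $\varphi$ is a power series in
$Q_1,\dots,Q_4$. The last equation says that its exponents are proportional to
$\gamma$. So $\varphi$ is constant when $\gamma$ is not proportional to a
rational vector, and by continuity for all $\gamma$. Thus $\hat h$ has constant
coefficients in the frame $\dl Q_k$, and \eqref{eq:h0} gives their values.
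\end{proof}

\subsection{Curvature and harmonic functions}

\begin{lem}\label{lem:scal}
The scalar curvature of $h$ is zero.
\end{lem}

\begin{proof}
At a general point of the irreducible variety $M$, the quartic $w$ has simple
roots $\xi_1,\dots,\xi_4$, different from $0$, $1$ and the $y_\mu$. (For
$g=\zeta^3+\zeta$ with $\zeta=\xi-\frac12$, one has
$w/Y_0=\zeta^4-\frac74\zeta^2-\frac14$.) By \eqref{eq:NN}, each $N_{\xi_k}$ is
tangent to $M$. By \eqref{eq:dN} and partial fractions,
\[
\overline\nabla_{N_\xi}N_\nu=(-1)^\nu\,\frac{N_\xi-N_\nu}{2(\xi-\nu)}
\qquad(\nu=0,1).
\]
So the shape operator $L_\nu$, the tangential part of $\overline\nabla N_\nu$,
has the eigenvalues $(-1)^\nu/(2(\xi_k-\nu))$. The Gauss equation and
\eqref{eq:norms} give
\[
\Scal_h=\sum_{\nu=0,1}\frac{(\tr L_\nu)^2-\tr L_\nu^2}
{\langle N_\nu,N_\nu\rangle}
=\sum_{\nu=0,1}\frac{w''(\nu)\,g(\nu)}{4\,w(\nu)\,Y_0}
=\frac{w''(0)-w''(1)}{4Y_0^2}.
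\]
This vanishes because $w'''=12Y_0r'$ and $r(0)=r(1)$.
\end{proof}

\begin{lem}\label{lem:harm}
The functions $\sqrt{Y_{jk}/Y_0}$ are harmonic for $h$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $\phi=\sqrt{Y_{11}/Y_0}$. As a function on the
ambient space, $\phi$ is killed by $N_0$ and $N_1$. In general $\Delta_h\phi$
is the trace over $TM$ of the ambient Hessian, plus the derivative of $\phi$
along the mean curvature vector. Here the last term is zero, so
\[
\Delta_h\phi=\overline\Delta\phi+\sum_{\nu=0,1}
\frac{(\overline\nabla_{N_\nu}N_\nu)\phi}{\langle N_\nu,N_\nu\rangle}.
\]
By \eqref{eq:norms}, \eqref{eq:dN} and $\sum\partial_\mu\phi=0$, this equals
\begin{equation}\label{eq:Lap}
\sum_\mu\epsilon_\mu y_\mu(y_\mu-1)\partial_\mu^2\phi
+\sum_\mu\epsilon_\mu(y_\mu-\tfrac12)\partial_\mu\phi
+\frac1{2Y_0}\sum_\mu K_\mu\partial_\mu\phi ,
\end{equation}
where $K_\mu=-g(0)/y_\mu-g(1)/(y_\mu-1)$.

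Put $\alpha_j=a_j-\frac12$, $\beta_j=b_j-\frac12$, $\sigma=\alpha_1+\beta_1$ and
$\Sigma=\sum_j(\alpha_j+\beta_j)$. Since $f=g$ at $0$ and $1$, we have
$K_1=2\alpha_2\alpha_3+\frac12$, $K_4=2\beta_2\beta_3+\frac12$, and so on. The
polynomial $g-f$ is even in $\xi-\frac12$, so
$\sum_{j<k}\alpha_j\alpha_k=\sum_{j<k}\beta_j\beta_k$. It follows that
\begin{gather*}
\sum\epsilon_\mu y_\mu(y_\mu-1)=Y_0\Sigma,\qquad \sum\epsilon_\mu K_\mu=0,\\
K_1-K_4=2\beta_1(\beta_2+\beta_3)-2\alpha_1(\alpha_2+\alpha_3)
=-\sigma Y_0+(2\sigma-\Sigma)Y_{11}.
\end{gather*}
Let $\chi_\mu=1$ for $\mu=1,4$ and $\chi_\mu=0$ otherwise. Then
\[
\frac{\partial_\mu\phi}{\phi}=\frac{\epsilon_\mu}2
\Big(\frac{\chi_\mu}{Y_{11}}-\frac1{Y_0}\Big),\qquad
\frac{\partial_\mu^2\phi}{\phi}=-\frac{\chi_\mu}{4Y_{11}^2}
-\frac{\chi_\mu}{2Y_{11}Y_0}+\frac3{4Y_0^2}.
\]
After division by $\phi$, the three sums in \eqref{eq:Lap} become
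\[
\Big(-\frac{\sigma}{4Y_{11}}+\frac{3\Sigma-2\sigma}{4Y_0}\Big)
+\Big(\frac{\sigma}{2Y_{11}}-\frac{\Sigma}{2Y_0}\Big)
+\Big(-\frac{\sigma}{4Y_{11}}+\frac{2\sigma-\Sigma}{4Y_0}\Big)=0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:d}
The ten series of Definition \ref{def:ABC} have the following property.
\begin{enumerate}
\item[(d)] Every monomial $p^dQ^m$ which occurs satisfies $|m|=d$.
\end{enumerate}
\end{prop}

\begin{proof}
In dimension four, for $h=A_0^2\hat h$ and any function $\phi$, one has
\[
(\Delta_{\hat h}-\tfrac16\Scal_{\hat h})(A_0\phi)
=A_0^3\,(\Delta_h-\tfrac16\Scal_h)\phi .
\]
Take $\phi=1$ or $\phi=\sqrt{Y_{jk}/Y_0}$, so that $A_0\phi$ runs over the ten
series up to constant factors. The right side vanishes by Lemmas
\ref{lem:scal} and \ref{lem:harm}. By Proposition \ref{prop:flat}, $\hat h$ is
flat and $\Delta_{\hat h}$ is the wave operator, which multiplies $p^dQ^m$ by
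$d^2-|m|^2$.
\end{proof}

\section{Uniqueness of series on the light cone}\label{sec:unique}

\begin{prop}\label{prop:unique}
At most one system of ten formal series $A_0,A_j,B_j,C_j$ has the properties
\textup{(a)--(d)}.
\end{prop}

\begin{proof}
Take two such systems, and let $\delta$ denote the difference of corresponding
series. Write $F^{(d)}$ for the coefficient of $p^d$ in $F$. For each of the ten
series, this is a finite sum of monomials $Q^m$ on the sphere $|m|=d$. We show
for all integers $d\ge2$ that
\[
\delta A_0,\ \delta A_j=O(p^d),\qquad \delta B_j,\ \delta C_j=O(p^{d-1/2}).
\]
For $d=2$ this follows from (c). Assume that it holds for $d$.

\smallskip
\noindent\emph{Step 1: the series $B_j$ and $C_j$.} Put
\[
U_j=4(Q_j^{-1/2}+Q_j^{1/2})\,\delta B_j^{(d-1/2)},\qquad
V_j=4(Q_j^{-1/2}-Q_j^{1/2})\,\delta C_j^{(d-1/2)}.
\]
The coefficient of $p^d$ in (b) gives
\begin{equation}\label{eq:step1}
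U_j+V_j=\delta(A_k+A_l-A_j-A_0)^{(d)},\qquad U_j-V_j=\tfrac12\,\delta E^{(d)} .
\end{equation}
For each $j$, an exponent $m$ of $\delta E^{(d)}$ satisfies
$|m\pm\frac12\e_j|=d-\frac12$ for some sign. Hence
\begin{equation}\label{eq:diag}
|m_1|=|m_2|=|m_3|=\big|\,|m|^2-d^2+d\,\big| .
\end{equation}
Since $d\ge2$, no such $m$ lies on a coordinate axis.

Suppose that $Q^n$ has the coefficients $(\beta,\gamma)\ne(0,0)$ in
$(\delta B_j^{(d-1/2)},\delta C_j^{(d-1/2)})$. Let $m=n\mp\frac12\e_j$. If
$m_j\ne0$, no other point of the sphere of radius $d-\frac12$ contributes to
$Q^m$. So in this case
\begin{equation}\label{eq:coef}
Q^m\text{ has coefficient }4(\beta\pm\gamma)\text{ in }U_j+V_j
\text{ and }4(\beta\mp\gamma)\text{ in }U_j-V_j .
\end{equation}
If $n$ were on the $j$-th axis, \eqref{eq:diag} and \eqref{eq:coef} would give
$\beta+\gamma=\beta-\gamma=0$. So $n$ is off this axis, and the strict triangle
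inequality gives $|n\pm\frac12\e_j|<d$. The two sides of the first equation of
\eqref{eq:step1} thus have disjoint supports, and both vanish.

Now $U_j+V_j=0$ and \eqref{eq:coef} exclude $|n_j|>\frac12$. The exponents of
$\delta E^{(d)}=4U_j$ therefore satisfy $|m_j|\le1$. By \eqref{eq:diag} they lie
in $\{\pm1\}^3$, and there are none unless $d=2$. For $d=2$, the polynomial
$\delta E^{(2)}=4U_j$ vanishes at $Q_j=-1$ for each $j$. It is thus a constant
multiple of $\prod_j(Q_j-Q_j^{-1})$, and the constant is zero by (c). In all
cases $U_j=V_j=0$, so $\delta B_j,\delta C_j=O(p^{d+1/2})$.

\smallskip
\noindent\emph{Step 2: the series $A_0$ and $A_j$.} We have seen that
$\delta(A_k+A_l-A_j-A_0)^{(d)}=0$ for all $j$. Hence
$\delta A_0^{(d)},\dots,\delta A_3^{(d)}$ are all equal to one polynomial $Z$. By
(c), $(A_k+A_l-A_j-A_0)^{(1)}=16\kappa_j$. The coefficient of $p^{d+1}$ in the
first relation of (b) therefore gives
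\begin{align*}
16\kappa_jZ={}&B_j^{(1/2)}\delta B_j^{(d+1/2)}
+C_j^{(1/2)}\delta C_j^{(d+1/2)}\\
&-\delta(A_k+A_l-A_j-A_0)^{(d+1)} .
\end{align*}
By the triangle inequality, every exponent on the right has norm at least $d$.
Suppose that $Q^n$ occurs in $Z$. Since $|n|^2=d^2>3$, we have $|n_j|\ge2$ for
some $j$. Moving $n_j$ one step toward zero gives a point $m$ with $|m|<d$. A
second step also ends strictly inside the sphere, so $Q^m$ has the same
coefficient in $\kappa_jZ$ as $Q^n$ has in $Z$. This is a contradiction. Hence
$Z=0$, which completes the induction.
\end{proof}

\section{The $\lambda_{K3}$ functions}\label{sec:lambda}

\subsection{The master equation}
Take $\tau$ as in \eqref{eq:lambda}. By Proposition \ref{prop:theta}, the
theta functions also form a system with the properties (a)--(d). Propositions
\ref{prop:abc}, \ref{prop:d} and \ref{prop:unique} therefore give the following
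identities, called the \emph{master equation} in \cite{HLY}.

\begin{prop}\label{prop:master}
We have $P_0\,\omega_0^2=\Theta_8^2$ and
\[
\omega_0^2\begin{pmatrix}
1-x_1&1-x_2&1-x_3\\ x_1+u&x_2+u&x_3+u\\ x_1+v&x_2+v&x_3+v
\end{pmatrix}
=\begin{pmatrix}
\Theta_7^2&\Theta_9^2&\Theta_6^2\\
\Theta_5^2&\Theta_3^2&-\Theta_1^2\\
\Theta_{10}^2&\Theta_4^2&-\Theta_2^2
\end{pmatrix}.
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm:main} for $\lambda_k$}
The first row and the second column of the master equation give
\begin{equation}\label{eq:xuv}
\begin{gathered}
\omega_0^2\,(x_1,x_2,x_3)
=(\omega_0^2-\Theta_7^2,\ \omega_0^2-\Theta_9^2,\ \omega_0^2-\Theta_6^2),\\
\omega_0^2u=\Theta_3^2+\Theta_9^2-\omega_0^2,\qquad
\omega_0^2v=\Theta_4^2+\Theta_9^2-\omega_0^2 .
\end{gathered}
\end{equation}
Since $z=(u/x_1,\ u/x_2,\ x_1x_2/v,\ v/u)$, this proves \eqref{eq:lambda}.

Put $R=(1-x_1)(1-x_2)(1-x_3)-P_0$. On the slice \eqref{eq:slice}, equation
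\eqref{eq:s} at $\xi=1$ shows that $R=-Y_0s$. So $R^2$ is the discriminant of
$g-f$. Lemma \ref{lem:disc} and \eqref{eq:tildeTheta} now give
$\widetilde\Theta=\pm\omega_0^4R$. The sign is plus, because $R=64p+O(p^2)$.
Using $uv=x_1x_2x_3$, we find
\begin{align*}
\Theta_7^2\Theta_8^2-\Theta_{10}^2\Theta_5^2+\Theta_6^2\Theta_9^2
&=\omega_0^4\big\{(1-x_1)P_0-(x_1+u)(x_1+v)+(1-x_2)(1-x_3)\big\}\\
&=\omega_0^4(2P_0+R)=2\omega_0^2\Theta_8^2+\widetilde\Theta ,
\end{align*}
which is \eqref{eq:omega}. \qed

\subsection{Proof of Theorem \ref{thm:main} for $\lambda_k^+$}
Substitute
\begin{equation}\label{eq:flip}
\tilde z=\Big(z_1,\ z_1z_4,\ \frac{z_2}{z_1},\ \frac{z_3}{z_1}\Big)
=\Big(\frac u{x_1},\ \frac v{x_1},\ \frac{x_1}{x_2},\ \frac{x_1^2x_2}{uv}\Big).
\end{equation}
For $\tilde n=(n_1+n_2+n_3-n_4,\,n_4,\,n_2,\,n_3)$ we have
$\tilde c(\tilde n)\tilde z^{\tilde n}=c(n)z^n$, also for complex $n$. By Lemma
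\ref{lem:PF}(1), every term which matters to first order in $\rho$ has both $n$
and $\tilde n$ in $\Z_{\ge0}^4$. Hence, on the nonempty open set where $z$ and
$\tilde z$ are both small,
\[
\omega_0(\tilde z)=\omega_0(z),\qquad
\tilde t=(t_1,\ t_1+t_4,\ t_2-t_1,\ t_3-t_1).
\]
The argument $\tau$ in \eqref{eq:lambdaplus} is then the one in
\eqref{eq:lambda} with $t_1$ and $t_3$ exchanged. Since $c(n)$ is symmetric in
$n_1,n_2,n_3$, the first part applied at $(z_3,z_2,z_1,z_4)$ gives
\eqref{eq:omega}, and gives \eqref{eq:xuv} with $x_1$ and $x_3$ exchanged.
Inserting the latter in \eqref{eq:flip} yields \eqref{eq:lambdaplus}. The
identities extend to all small $\tilde z$ by analytic continuation. \qed

\begin{rem}
(1) The algebra above also shows that the master equation determines $z$ and
$\omega_0^2$ once the sign of $\widetilde\Theta$ is fixed. The resulting
expressions are meromorphic on the whole domain of the theta functions, so they
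continue the two mirror maps globally. At the other LCSLs of \cite{HLY} the
local solutions are the same two series in other coordinates, and the theorem
applies as it stands.

(2) Jacobi's formulas were not used. In the limit $Q_2\to0$, only $x_2$
survives among $x_j,u,v$, and Proposition \ref{prop:master} gives
\eqref{eq:Jacobi} with $z=x_2$ and $\tau=\tau_1$.
\end{rem}

\appendix

\section{Genus two theta series}\label{app:theta}

Let $\eta=\frac{1+i}2$ and $q_k=e^{\pi i\tau_k}$, and let
\[
W=\begin{pmatrix}\tau_1&\bar\eta\tau_3+\eta\tau_4\\
\eta\tau_3+\bar\eta\tau_4&\tau_2\end{pmatrix}
\quad\text{with}\quad\frac{W-W^*}{2i}>0 .
\]
Following \cite{Ma}, define for $\alpha,\beta\in\{0,1\}^2$
\[
\Theta[\alpha;\beta]=\sum_{n\in\Z[i]^2}
(-1)^{\beta_1|n_1|^2+\beta_2|n_2|^2}\,e^{\pi i\,\nu^*W\nu},\qquad
\nu=n+\eta\alpha .
\]
The substitution $\nu\mapsto i\nu$ multiplies each term by
$(-1)^{\alpha\cdot\beta}$, so the series vanishes when $\alpha\cdot\beta$ is
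odd. The other ten series are the $\Theta_k$:
\[
\begin{array}{c|cccccccccc}
k&1&2&3&4&5&6&7&8&9&10\\\hline
\alpha&11&11&10&10&01&00&00&00&00&01\\
\beta&11&00&00&01&00&00&01&11&10&10
\end{array}
\]
The form $\widetilde\Theta$ of \cite{Ma}, normalized as in \cite{HLY}, is
specified by
\begin{equation}\label{eq:tildeTheta}
12\,\widetilde\Theta^2=\Big(\sum_{k=1}^{10}\Theta_k^4\Big)^2
-4\sum_{k=1}^{10}\Theta_k^8
\end{equation}
and by the condition that $q_1q_2/q_3$ has coefficient $64$ in it.

Put $r_1=|\nu_1|^2$, $r_2=|\nu_2|^2$ and $r_3+ir_4=(1+i)\nu_1\bar\nu_2$. Then
\[
\nu^*W\nu=\sum_kr_k\tau_k,\qquad r_3^2+r_4^2=2r_1r_2 .
\]
In particular $|r_3|$, $|r_4|$ and $|r_3+r_4|$ are at most $r_1+r_2$. So both
choices of $\tau$ in Theorem \ref{thm:main} satisfy the positivity condition
when the $t_k$, respectively the $\tilde t_k$, have positive imaginary parts.
For $\tau$ as in \eqref{eq:lambda}, we have $q_1q_2/q_3=p$ and
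\begin{equation}\label{eq:term}
e^{\pi i\,\nu^*W\nu}=e^{\pi ir_4}p^dQ^m,\quad d=r_1+r_2+r_3,\quad
m=(-r_2-r_3,\,-r_1-r_3,\,r_4).
\end{equation}

\begin{prop}\label{prop:theta}
The following system has the properties \textup{(a)--(d)}:
\begin{gather*}
(A_0,A_1,A_2,A_3)=(\Theta_8,\Theta_7,\Theta_9,\Theta_6),\\
(B_1,B_2,B_3)=(\Theta_5,\Theta_3,i\Theta_1),\qquad
(C_1,C_2,C_3)=(\Theta_{10},\Theta_4,i\Theta_2).
\end{gather*}
\end{prop}

\begin{proof}
Properties (a) and (d) follow from \eqref{eq:term}, since
$d^2-|m|^2=2r_1r_2-r_3^2-r_4^2=0$ and
$2(r_1,r_2,r_3,r_4)\equiv(\alpha_1,\alpha_2,\alpha_1\alpha_2,\alpha_1\alpha_2)$
modulo $2$.

(b) These relations are known \cite{Ma}, and follow from the classical change
of summation variables. The series
$\Psi_{\alpha,\gamma}=\frac14\sum_\beta(-1)^{\beta\cdot\gamma}
\Theta[\alpha;\beta]^2$ is the sum of
$e^{\pi i(\nu^*W\nu+\mu^*W\mu)}$ over
\[
\Lambda_{\alpha,\gamma}=\big\{(\nu,\mu)\ :\ \nu,\mu\in\eta\alpha+\Z[i]^2,\ \
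\nu-\mu\equiv\gamma\bmod(1+i)\big\}.
\]
The map $(\nu,\mu)\mapsto\eta(\nu+\mu,\nu-\mu)$ preserves the summand and sends
$\Lambda_{\alpha,\gamma}$ to $\Lambda_{\gamma,\alpha}$. It is bijective, because
its square is multiplication by $i$. So
$\Psi_{\alpha,\gamma}=\Psi_{\gamma,\alpha}$. For $\gamma=00$ this is the first
relation of (b). For distinct nonzero $\alpha,\gamma$ it is the second.

(c) We have $d=|\nu_1+\bar\eta\nu_2|^2+\frac12|\nu_2|^2$. Up to the four units,
the vectors of $\Z[i]^2$ with $d=1$ are
\[
\begin{array}{c|cccccc}
\nu&(0,1)&(i-1,1)&(1,0)&(1,-1-i)&(1,-1)&(1,-i)\\\hline
m&-\e_1&\e_1&-\e_2&\e_2&-\e_3&\e_3
\end{array}
\]
and the vectors with $d=\frac12$ are $\eta$ times these. Inserting them in
\eqref{eq:term} gives the four expansions. The monomial $p^2/(Q_1Q_2Q_3)$ has
$(r_1,r_2,r_3,r_4)=(1,1,0,-1)$. Up to units and order, it arises in
$\Theta_3^2$ and $\Theta_4^2$ only from the pair $(\eta,0),(\eta,-1)$. Its
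coefficients there are $-32$ and $32$, so its coefficient in $E$ is $-64$.
\end{proof}

\section{The discriminant of $g-f$}

The following identity writes the Igusa quartic as a discriminant. An
equivalent form appears in \cite[Sect.~5.2]{HLY}.

\begin{lem}\label{lem:disc}
For all $a,b\in\C^3$, the discriminant of the quadratic polynomial $g-f$ is
\[
\frac1{12}\Big\{\Big(Y_0^2+\sum Y_{jk}^2\Big)^2
-4\Big(Y_0^4+\sum Y_{jk}^4\Big)\Big\}.
\]
\end{lem}

\begin{proof}
Both sides are invariant under a common translation of $a$ and $b$, so assume
$\sum b_k=0$. Put $\delta=Y_0/3$, $I_m=\sum(a_j-\delta)^m$ and
$J_m=\sum b_k^m$. Then $I_1=J_1=0$, $I_4=I_2^2/2$ and $J_4=J_2^2/2$, whence
\begin{align*}
g-f&=3\delta\xi^2+\big(\tfrac12(I_2-J_2)-3\delta^2\big)\xi
+\delta^3-\tfrac12\delta I_2+\tfrac13(I_3-J_3),\\
Y_0^2+\textstyle\sum Y_{jk}^2&=18\delta^2+3(I_2+J_2),\\
Y_0^4+\textstyle\sum Y_{jk}^4&=90\delta^4+18\delta^2(I_2+J_2)
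+12\delta(I_3-J_3)+\tfrac32(I_2^2+J_2^2)+6I_2J_2 .
\end{align*}
Both sides therefore equal
$\frac14(I_2-J_2)^2-4\delta(I_3-J_3)+3\delta^2(I_2+J_2)-3\delta^4$.
\end{proof}

\begin{thebibliography}{HKTY}

\bibitem[Be]{Be} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[Bo]{Bo} R.~E.~Borcherds, \emph{Automorphic forms on
$O_{s+2,2}(\mathbb R)$ and infinite products}, Invent. Math. \textbf{120}
(1995), 161--213.

\bibitem[GKZ]{GKZ} I.~M.~Gel'fand, A.~V.~Zelevinskii and M.~M.~Kapranov,
\emph{Hypergeometric functions and toral manifolds}, Funct. Anal. Appl.
\textbf{23} (1989), 94--106.

\bibitem[HKTY]{HKTY} S.~Hosono, A.~Klemm, S.~Theisen and S.-T.~Yau,
\emph{Mirror symmetry, mirror map and applications to complete intersection
Calabi--Yau spaces}, Nuclear Phys. B \textbf{433} (1995), 501--552.

\bibitem[HLTY]{HLTY} S.~Hosono, B.~H.~Lian, H.~Takagi and S.-T.~Yau, \emph{K3
surfaces from configurations of six lines in $\mathbb P^2$ and mirror symmetry
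I}, arXiv:1810.00606.

\bibitem[HLY]{HLY} S.~Hosono, B.~H.~Lian and S.-T.~Yau, \emph{K3 surfaces from
configurations of six lines in $\mathbb P^2$ and mirror symmetry II:
$\lambda_{K3}$-functions}, arXiv:1903.09373.

\bibitem[MS]{MS} A.~Malmendier and M.~T.~Schultz, \emph{On holomorphic conformal
structures associated with lattice polarized K3 surfaces}, arXiv:2401.10950.

\bibitem[Ma]{Ma} K.~Matsumoto, \emph{Theta functions on the bounded symmetric
domain of type $I_{2,2}$ and the period map of a $4$-parameter family of K3
surfaces}, Math. Ann. \textbf{295} (1993), 383--409.

\bibitem[MSY]{MSY} K.~Matsumoto, T.~Sasaki and M.~Yoshida, \emph{The monodromy
of the period map of a $4$-parameter family of K3 surfaces and the
hypergeometric function of type $(3,6)$}, Internat. J. Math. \textbf{3} (1992),
1--164.

\bibitem[MT]{MT} K.~Matsumoto and T.~Terasoma, \emph{Thomae type formula for K3
surfaces given by double covers of the projective plane branching along six
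lines}, arXiv:1001.4865.

\bibitem[SY]{SY} T.~Sasaki and M.~Yoshida, \emph{Linear differential equations
modeled after hyperquadrics}, T\^ohoku Math. J. \textbf{41} (1989), 321--348.

\end{thebibliography}

\end{document}
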